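\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand\d{{\mathrm d}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sz}{\operatorname{sz}}

\begin{document}

\title[Boyd's formula for every elliptic curve]{Every elliptic curve over $\Q$ has an equation\\ satisfying Boyd's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

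\begin{abstract}
We prove that every elliptic curve $E$ over $\Q$ is birational to a plane curve $P(x,y)=0$, with $P$ irreducible in $\Z[x,y]$, such that the Mahler measure $\m(P)$ is a nonzero integer multiple of $L'(E,0)$. We first show that, up to a multiple and modulo symbols with a constant entry, every element of $K_2(\Q(E))$ is a single symbol $\{x,y\}$. We then alter $x$ and $y$, keeping their symbol, until the logarithms produced by the tame symbols cancel exactly.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The (logarithmic) Mahler measure of a nonzero polynomial $P\in\C[x,y]$ is the average
$$
\m(P)=\int_0^1\!\!\int_0^1\log|P(e^{2\pi i\theta_1},e^{2\pi i\theta_2})|\,\d\theta_1\,\d\theta_2 .
$$
After Deninger \cite{De} had interpreted it as a regulator, Boyd \cite{Bo} found numerically a large number of relations
\begin{equation}\label{boyd}
\m(P)=rL'(E,0),\qquad r\in\Q^\times,
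\end{equation}
in which $E$ is the elliptic curve $P(x,y)=0$. His best known family is $P_k=x+1/x+y+1/y+k$. Rodriguez-Villegas \cite{RV} explained why such relations are expected for tempered polynomials, that is, when the tame symbols of $\{x,y\}$ are roots of unity.

The published proofs of \eqref{boyd}, such as those in \cite{RV,Me,RZ,Zu,Br}, treat a few curves at a time; the book \cite{BZ} surveys them. Non-tempered polynomials offer more room, but they bring in logarithms. Lal\'\i n, Samart and Zudilin \cite{LSZ} evaluated $\m(P_3)$ by way of $\sqrt7(x+1/x)+y+1/y+3$, which has a ``half-Mahler'' measure equal to $\frac12L'(E,0)+\frac38\log7$; see also \cite{MS}. The work closest to ours is that of Pengo \cite{Pe}, who started from the curve instead of the polynomial. For $E/\Q$ with complex multiplication by a maximal order, he constructed a plane model with $\m(P)=rL'(E,0)+\log|s|$, where $s$ is algebraic. He asked whether the logarithm can be removed for these curves, and pointed out that this would give the first infinite family of $L$-functions for which \eqref{boyd} is proved \cite[Section~1.2]{Pe}.

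In this paper we remove both the logarithm and the hypothesis of complex multiplication. By an \emph{equation of $E$} we mean an irreducible element of $\Z[x,y]$ whose zero locus is birational to $E$ over $\Q$.

\begin{theorem}\label{th1}
Every elliptic curve $E$ over $\Q$ has an equation $P$, without zeroes on the torus $|x|=|y|=1$, such that
$$
\m(P)=rL'(E,0)
$$
for a nonzero integer $r$.
\end{theorem}

The equation is constructed for the purpose, and we do not prove Boyd's conjecture for a prescribed polynomial such as $P_k$.

In fact we determine all the numbers that arise in this way. Put
$$
\eta(f,g)=\log|f|\,\d\arg g-\log|g|\,\d\arg f,
\qquad
\cL=\{\log|s|:s\in\Qb^\times\}.
$$
Let $\cR$ be the $\Q$-vector space spanned by $\cL$ and by the numbers $\frac1{2\pi}\int_\gamma\eta(f,g)$. Here $f,g\in\Q(E)^\times$, and $\gamma$ is a cycle which avoids their zeroes and poles and whose class lies in $H_1(E,\Z)^-$, the part of the homology negated by complex conjugation.

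\begin{theorem}\label{th2}
A real number $\mu>0$ belongs to $\cR$ if and only if some positive integer multiple of $\mu$ is the Mahler measure of an equation of $E$ without zeroes on the torus.
\end{theorem}

Beilinson's theorem on modular curves \cite{Be,SS} and the modularity theorem \cite{BCDT} provide $f_i,g_i\in\Q(E)^\times$ with
$$
\sum_i\frac1{2\pi}\int_\gamma\eta(f_i,g_i)\in\Q^\times L'(E,0)
$$
for a generator $\gamma$ of $H_1(E,\Z)^-$. Thus $|L'(E,0)|$ is a positive element of $\cR$, and Theorem~\ref{th1} follows from Theorem~\ref{th2}.

Two obstacles stand between Beilinson's theorem and Theorem~\ref{th1}. The first is that Beilinson's element is a sum of symbols, whereas an equation supplies only one. Let $\cK$ be the quotient of $K_2(\Qb(E))\otimes\Q$ by the span of the symbols $\{c,f\}$ with $c$ constant.

\begin{theorem}\label{th3}
Let $y\in\Q(E)$ have its only pole at the origin $O$, and suppose that the group $\Gamma$ generated by its zeroes contains $E[2]$. If the divisors of $f,g\in\Q(E)^\times$ are supported in $\Gamma$, then
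$$
N\{f,g\}=\{x,y\}\quad\text{in }\cK
$$
for some $x\in\Q(E)^\times$ and some integer $N\ge1$.
\end{theorem}

This is proved in Section~\ref{isogenies}, after the preparations of Sections~\ref{jensen} and~\ref{regulator}.

The second obstacle is the logarithm. In Section~\ref{cycle} we reduce it to a rational multiple of $\log2$. It is easy to add such a term to a Mahler measure, but subtracting it introduces denominators, so we must make its coefficient negative. Using the approximation result of Section~\ref{approx}, we arrange in Section~\ref{winding} that the path of integration winds $n$ times around $E$ while the measure stays $O(\log n)$. The coefficient of $\mu$ is then proportional to $n$, which forces that of $\log2$ to be negative. Section~\ref{final} contains some closing remarks.

Throughout, $E$ is given by $Y^2=X^3+a_4X+a_6$ with $a_4,a_6\in\Z$. We put $A=\Z[1/2]$, and for real numbers we write $\alpha\equiv\beta$ if $\alpha-\beta\in\Q\log2$.

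\section{Jensen's formula}\label{jensen}

In this section we record an exact formula and an upper bound for the measure attached to a pair of functions.

For nonconstant $x,y\in\Q(E)$, let $P$ be the irreducible integer polynomial with $P(x,y)=0$, and set
$$
M(x,y)=[\Q(E):\Q(x,y)]\,\m(P).
$$
This quantity is symmetric, and $M(x\circ[2],y\circ[2])=4M(x,y)$. We write $\hgt$ for the absolute logarithmic Weil height, with $\hgt(0)=\hgt(\infty)=0$. A \emph{Gauss place of $y$ over $p$} is an absolute value $|\cdot|_{\mathfrak v}$ on $\Qb(E)$, extending the $p$-adic one, for which $|y|_{\mathfrak v}=1$ and the residue of $y$ is transcendental over $\mathbb F_p$. Level sets of $|y|$ are oriented by $\d\arg y$.

\begin{lemma}\label{jen}
We have
\begin{align*}
M(x,y)&=\frac1{2\pi}\int_{|y|=1}\log^+|x|\,\d\arg y\\
&\quad+\sum_{Q\in E(\Qb)}\max\{0,-\ord_Qx\}\hgt(y(Q))+\sum_pM_p(x,y).
\end{align*}
Here $M_p(x,y)\in\Z\log p$ is a linear combination of the numbers $\log^+|x|_{\mathfrak v}$, taken over Gauss places of $y$ over $p$, with coefficients independent of $x$.
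\end{lemma}

\begin{proof}
The power $P^{[\Q(E):\Q(x,y)]}$ is the characteristic polynomial of $x$ over $\Q(y)$ multiplied by some $P^*\in\Z[y]$. By Jensen's formula, $M(x,y)$ is the integral plus $\m(P^*)$. By Gauss's lemma, for each prime element $\varpi$ of $\Z[y]$ the number $|P^*|_\varpi^{-1}$ is the product of $\max\{1,|x_i|_\varpi\}$ over the roots $x_i$ of the characteristic polynomial. The nonconstant primes $\varpi$ give the first sum, and the prime numbers give the second.
\end{proof}

Let $\widehat{\hgt}$ be the canonical height on $E$. For $f\in\Q(E)^\times$, let $\|f\|$ be the infimum of the numbers $c$ such that $\hgt(f(Q))\le c\,(1+\widehat{\hgt}(Q))$ for all but finitely many $Q\in E(\Qb)$. Writing $\tau_T$ for the translation by $T$, we have
\begin{gather*}
\|fg\|\le\|f\|+\|g\|,\qquad \|f^N\|=|N|\,\|f\|,\\
\|f\circ[2]\|\le4\|f\|,\qquad \Bigl\|\prod_{T\in E[2]}f\circ\tau_T\Bigr\|\le4\|f\|.
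\end{gather*}

\begin{lemma}\label{bound}
We have $M(x^N,y)=NM(x,y)$ for $N\ge1$, and $M(x,y)\le C\|x\|\,\|y\|$ with $C$ depending only on $E$.
\end{lemma}

\begin{proof}
Let $\Phi_p$ be the $p$-th cyclotomic polynomial. The coefficients of $P$, viewed as a polynomial in $x$, generate an ideal of finite index in $\Z[y]$. Hence, for large primes $p$, the polynomial $\prod_{\Phi_p(\zeta)=0}P(x,\zeta)\in\Z[x]$ has content $1$, and its measure is the sum of the heights of its roots. As $\m(P(\,\cdot\,,y))$ is continuous on $|y|=1$, we get
$$
M(x,y)=\lim_{p\to\infty}\frac1{p-1}\sum_{\Phi_p(y(Q))=0}\hgt(x(Q)).
$$
This proves the first claim. Since $\widehat{\hgt}(Q)\ll1+\hgt(X(Q))$, it also gives
$$
M(x,y)\ll\|x\|\bigl(\deg y+M(X,y)\bigr),\qquad M(X,y)=M(y,X)\ll\|y\|.
$$
Finally $\deg y\ll\|y\|$, as one sees by letting $\widehat{\hgt}(Q)\to\infty$.
\end{proof}

It will be convenient to allow rational exponents, that is, to work in $\cU=\Q(E)^\times\otimes\Q$. Absolute values, orders, heights, $\eta$, $\|\cdot\|$ and $M$ extend to $\cU$ by homogeneity. Statements about functions are applied to elements of $\cU$ after clearing the denominators of the exponents.

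\section{Elliptic regulator}\label{regulator}

Write $E(\C)=\C/\Lambda$ so that complex conjugation is $z\mapsto\bar z$ and $\Re\Lambda=\Z$. Let $\Lambda\cap i\R=i\ell\Z$ with $\ell>0$. The homomorphism $t=\Re z\colon E(\C)\to\R/\Z$ is invariant under conjugation. Its fibres are circles, and their class $i\ell$ generates $H_1(E,\Z)^-$.

For $f,g\in\Qb(E)^\times$ the form $\eta(f,g)$ is closed, and its integral around a point $Q$, divided by $2\pi$, is the residue
\begin{equation}\label{res}
\log\bigl|f^{\ord_Qg}g^{-\ord_Qf}\bigr|(Q)\in\cL .
\end{equation}
Moreover $\eta(f,1-f)$ is exact; see \cite{RV} for these facts. If $f$ is constant, the periods of $\eta(f,g)$ lie in $2\pi\cL$. We therefore obtain a well-defined linear map
$$
\rho\colon\cK\to\R/\cL,\qquad \rho\{f,g\}=\frac1{2\pi}\int_\gamma\eta(f,g),
$$
where $\gamma$ is any cycle of class $i\ell$.

This already gives the easy half of Theorem~\ref{th2}. If an equation $P$ has no zeroes on the torus, then $\{|y|=1,\ |x|>1\}$ is a cycle reversed by conjugation, and the integrand in Lemma~\ref{jen} equals $\eta(x,y)$ on it. At a pole of $x$ on this cycle the residue \eqref{res} is zero, so the cycle can be moved off the pole. Hence $\m(P)\in\cR$.

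The group $\cK$ has the following symmetries. They are a form of the relations that Goncharov and Levin \cite{GL} use to describe $K_2$ through the group ring of $E$.

\begin{lemma}\label{symm}
Translations act trivially on $\cK$, and $[n]^*$ acts as multiplication by $n$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $\mathbb F=\Qb(E)$, and view the points of $E(\mathbb F)$ as maps $E\to E$. Suppose that $\Phi\in\mathbb F(E)$ has divisor $\sum n_i(p_i)+D$, where the $p_i\in E(\mathbb F)$ are nonconstant and $D$ is supported at constant points. For $f,g\in\Qb(E)^\times\subset\mathbb F(E)^\times$, the reciprocity law of Milnor $K$-theory \cite[Section~7.4]{GS} says that the residues of $\{\Phi,f,g\}$ add up to zero in $K_2(\mathbb F)$.

The residue at $p_i$ is $n_i\{f\circ p_i,g\circ p_i\}$. At a constant point, choose a uniformizer in $\Qb(E)$. The leading coefficients of $f$ and $g$ are then constants, so the residue is a sum of symbols with a constant entry. Thus $\sum n_ip_i^*=0$ on $\cK$. Now apply this to the principal divisors $(\tau_T)-(\mathrm{id})-(T)+(O)$ and $([n])-n(\mathrm{id})+(n-1)(O)$.
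\end{proof}

\section{Isogenies}\label{isogenies}

In this section we prove Theorem~\ref{th3}.

We regard divisors as elements of the group ring $\Q[E(\Qb)]$, with augmentation ideal $I$ and with the involution $\overline{(Q)}=(-Q)$. The principal divisors span $I^2$, and the symbol induces an antisymmetric pairing
$$
\langle\ ,\ \rangle\colon I^2\times I^2\to\cK,\qquad\langle(f),(g)\rangle=\{f,g\}.
$$
Invariance under translations means that
\begin{equation}\label{adj}
\langle ca,a'\rangle=\langle a,\bar ca'\rangle\qquad(c\in\Q[E(\Qb)]).
\end{equation}
Let $e_n=n^{-2}\sum_{T\in E[n]}(T)$, so that $[n]^*[n]_*c=n^2e_nc$ and $e_n[n]^*a=[n]^*a$. Lemma~\ref{symm} gives $n\langle a,[n]_*c\rangle=\langle[n]^*a,n^2e_nc\rangle$. With \eqref{adj} we find, for $a,c\in I^2$,
\begin{align}
\langle a,[n]_*c\rangle&=n\langle[n]^*a,c\rangle,\label{proj}\\
\langle[2]_*a,[2]_*c\rangle&=8\langle a,e_2c\rangle.\label{eight}
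\end{align}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
Write $b=(y)=\sum_{j=1}^d(Q_j)-d(O)$ and $V=\{\langle a,b\rangle:a\in I^2\}$. Let $I_\Gamma$ be the augmentation ideal of $\Q[\Gamma]$; it is generated by the elements $(Q_j)-1$. By \eqref{adj}, the set
$$
J=\{c\in I_\Gamma^2:\langle a,c\rangle\in V\text{ for all }a\in I^2\}
$$
is an ideal of $\Q[\Gamma]$. By \eqref{proj} it contains $[n]_*b=\sum_j(Q_j)^n-d$ for every $n\ge1$.

Modulo $J$, the elements $(Q_1),\dots,(Q_d)$ thus have the same power sums as $1,\dots,1$. Newton's identities show that $\prod_j(\xi-(Q_j))$ and $(\xi-1)^d$ agree modulo $J$, for an indeterminate $\xi$. Hence $((Q_j)-1)^d\in J$ for all $j$, and $I_\Gamma^{d^2}\subset J$. The idempotent $1-e_2$ lies in $I_\Gamma$, so it lies in $I_\Gamma^{d^2}$ as well.

By antisymmetry, our pairing taken modulo $V$ descends to the finite-dimensional space $B=I_\Gamma^2/I_\Gamma^{d^2}$. By \eqref{eight} it vanishes on the image of the operator $[2]_*\otimes[2]_*-8$ on $B\otimes B$. But $[2]_*$ acts on $I_\Gamma^j/I_\Gamma^{j+1}$ as $2^j$, so the eigenvalues of $[2]_*\otimes[2]_*$ are at least $16$, and the operator is invertible. Therefore $\langle I_\Gamma^2,I_\Gamma^2\rangle\subset V$.

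Since $(f),(g)\in I_\Gamma^2$, we obtain $N\{f,g\}=\{x,y\}$ with $x$ defined over some finite Galois extension of $\Q$. Adding the conjugates of this relation replaces $x$ by its norm.
\end{proof}

\section{A dominant cycle}\label{cycle}

Let $\cE\subset\mathbb P^2_\Z$ be the Weierstrass model of $E$. It is normal, and its fibres are integral. We call $f\in\Q(E)^\times$ \emph{primitive} if it is a unit at the generic point of each fibre of odd characteristic. We call a nonconstant $f\in A[X,Y]$ \emph{monic} if, in the basis $X^i,X^iY$, the coefficient of its term with the highest pole is a unit of $A$. In that case $A[X,Y]$ is integral over $A[f]$, and $f$ is nonconstant modulo every odd prime.

The goal of this section is the following statement.

\begin{proposition}\label{dom}
Let $\mu\in\cR$. There are a primitive $x_1\in A[X,Y]$, a monic $y_1\in A[X,Y]$, a number $\varrho\in2^{\Q}$ and a connected component $\gamma$ of $\Theta=\{|y_1|=\varrho\}$ with these properties\textup:
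\begin{itemize}
\item[(a)] $\gamma$ is stable under conjugation, avoids $t=0$ and has class $i\ell$, and $y_1$ maps it isomorphically onto the circle of radius $\varrho$\textup;
\item[(b)] $\min_\gamma|x_1|>\max_{\Theta\setminus\gamma}|x_1|$\textup;
\item[(c)] $\frac1{2\pi}\int_\gamma\log|x_1|\,\d\arg y_1\equiv r\mu$ for some integer $r\ge1$.
\end{itemize}
\end{proposition}

We prove one lemma for each property.

\begin{lemma}\label{lem-y}
Let $S_0\subset E(\Qb)$ be finite. There are a monic $u\in A[X,Y]$ and a cylinder $Z=\{|t-\frac12|\le2\delta\}$, $0<\delta<\frac18$, such that the zeroes of $y_1=u(1-u)$ generate a group containing $S_0\cup E[2]$, and one of them, $Q_1$, satisfies $Z\cap(Z-Q_1)=\emptyset$.

Moreover, for all $\varrho$ in some open subinterval of $(0,\frac14)$, the set $\gamma=Z\cap\Theta$ is a component of $\Theta$ satisfying \textup{(a)}, we have $|u|<\frac12$ on $\gamma$, and $[-1]\gamma$ does not meet $\Theta$.
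\end{lemma}

\begin{proof}
Take $Q\ne O$ in $S_0\cup E[2]$. Over a suitable totally complex number field $K$, write $Q=(a/e^2,b/e^3)$ with $a,b,e\in\mathcal O_K$ and $a,e$ coprime. Choose $\lambda\in\mathcal O_K[1/2]$ such that $\nu=(b-\lambda a)/e^2$ lies in $\mathcal O_K[1/2]$. The line $eY=\lambda X+\nu$ passes through $Q$. By Gauss's lemma,
$$
e^2(X^3+a_4X+a_6)-(\lambda X+\nu)^2=(e^2X-a)\,q(X)
$$
with $q$ monic over $\mathcal O_K[1/2]$. The point $Q$ lies in the group generated by the zeroes of $q$ on $E$.

The possible $\lambda$ are dense in $K\otimes\R$, so we may assume that no conjugate of $q$ vanishes on the circle $t=\frac12$. Let $u_0\in A[X]$ be the product of the norms of all these $q$. Since $t(E[2])\ne0$, some zero $Q_1$ of $u_0$ has $t(Q_1)\ne0$. For small $\delta$, the cylinder $Z$ is disjoint from $Z-Q_1$ and from the zeroes of $u_0$.

The function $\phi=\exp(2\pi(z-\frac12-\delta)/\ell)$ maps $Z$ isomorphically onto an annulus, and $|\phi|=1$ exactly where $t=\frac12+\delta$. The complement of $Z$ is connected and contains $O$. By the Runge--Behnke--Stein theorem, $\phi/u_0$ is a uniform limit on $Z$ of polynomials $u_1\in\C[X,Y]$. By symmetry we may take their coefficients real, and then in $A$. Adding a term $2^{-i}X^j$, with $j$ large and $i$ much larger, makes $u_1$ monic.

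Put $u=2^{-c}u_0u_1$ with $c$ a large integer. For $\varrho$ near $2^{-c}$, the function $y_1/\varrho$ is as close to $\phi$ on $Z$ as we like. By Rouch\'e's theorem it takes each value of modulus $1$ exactly once in $Z$, at a point with $\frac12<t<\frac12+2\delta$. The remaining claims follow, since $[-1]Z=Z$.
\end{proof}

\begin{lemma}\label{lem-w}
In the situation of Lemma~\textup{\ref{lem-y}} there is $w\in\Q(E)^\times$, without zeroes or poles on $\Theta$, such that $\{w,y_1\}=0$ in $\cK$ and $\min_\gamma|w|>\max_{\Theta\setminus\gamma}|w|$.
\end{lemma}

\begin{proof}
Let $b=(y_1)=\sum_{j=1}^d(Q_j)-d(O)$. The image under $X$ of $\Theta\cup\bigcup_j(\Theta-Q_j)$ is a compact subset of $\C$ of area zero. Choose on it a continuous conjugation-invariant function $\chi$, with values in $[0,1]$, which is $1$ on $X(\gamma)$ and $0$ on $X(\Theta\setminus\gamma)\cup X(\gamma-Q_1)$. Lemma~\ref{lem-y} ensures that this is possible.

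By the Hartogs--Rosenthal theorem, $e^\chi$ is a uniform limit of rational functions $f$ of $X$, and we may take $f\in\Q(X)$. Put
$$
w(z)=f(z)^d\Big/\prod_{j=1}^df(z-Q_j).
$$
Up to a small error, $\log|w|$ is at least $1$ on $\gamma$ and at most $0$ on $\Theta\setminus\gamma$. The divisor $a=(f)$ satisfies $\bar a=a$, and $(w)=-ab$. By \eqref{adj} we have $\langle ab,b\rangle=\langle b,ab\rangle=-\langle ab,b\rangle$, so $\{w,y_1\}=0$.
\end{proof}

The next lemma produces an arbitrary logarithm. The device of making one embedding large and all the others small is familiar from Pisot numbers; compare Dubickas \cite{Du}.

Let $\varrho\in2^\Q$ with $\varrho<\frac14$, and regard $u$ as a variable. The set $|u(1-u)|\le\varrho$ consists of two topological discs $D_0\ni0$ and $D_1\ni1$, separated by the line $\Re u=\frac12$. Each is mapped conformally onto a round disc by $u(1-u)$. Define
$$
\mathcal J(H)=\frac1{2\pi}\int_{\partial D_0}\log|H(u)|\,\d\arg\bigl(u(1-u)\bigr).
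$$

\begin{lemma}\label{lem-log}
Let $s>0$ be algebraic, and let $F\in\Q[u]$ have no zeroes on $\partial D_0\cup\partial D_1$. There is $H\in A[u]$ such that $H(0)\in2^\Z$, $\mathcal J(H)\equiv\log s$, and $\frac12\le|FH|\le4$ on $\partial D_0\cup\partial D_1$.
\end{lemma}

\begin{proof}
If $H$ has no zeroes in $D_0$, then $\mathcal J(H)=\log|H(0)|$. If $\alpha$ is interior to $D_0$, the identity $(u-\alpha)(1-\alpha-u)=u(1-u)-\alpha(1-\alpha)$ gives $\mathcal J(u-\alpha)=\log\varrho-\log|1-\alpha|$.

Multiplying $s$ by a power of $2$, we may assume that both roots of $1-u+su^2$ are interior to $D_0$. Let $K=\Q(s)\subset\R$, and consider
$$
q(u)=1+(a^2/s-a-1)u+au^2,\qquad a\in\mathcal O_K[1/2]\cap s\,\mathcal O_K[1/2].
$$
Such $a$ are dense in $K\otimes\R$. Take $a$ close to $s$ in the given embedding and close to $0$ in the others. Then both roots of $q$ are interior to $D_0$, so
$$
\mathcal J(q)=\log|\varrho^2a^2/q(1)|=\log(\varrho^2s).
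$$
The other conjugates of $q$ are close to $1-u$, and $\mathcal J$ vanishes on them. The norm $H_1\in A[u]$ of $q$ thus has $H_1(0)=1$ and $\mathcal J(H_1)\equiv\log s$, and it has no zeroes on the two boundaries.

Solving the Dirichlet problem, we find a nowhere vanishing holomorphic function near $D_0\cup D_1$, positive on the real axis, whose modulus on the boundaries is $c/|FH_1|$. Choose $c\in[1,2)$ so that its value at $0$ is a power of $2$. By Runge's theorem it can be approximated by some $H_2\in A[u]$ with the same value at $0$. Then $H=H_1H_2$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{dom}}]
A positive integer multiple of $\mu$ equals $\sum_i\rho\{f_i,g_i\}$ modulo $\cL$, with $f_i,g_i\in\Q(E)^\times$. Apply Lemma~\ref{lem-y} to the set of their zeroes and poles. Theorem~\ref{th3} gives $x_0\in\Q(E)^\times$ and $r\ge1$ with $\rho\{x_0,y_1\}=r\mu$ modulo $\cL$. Choose $\varrho\in2^\Q$ in the interval of Lemma~\ref{lem-y} so that $x_0$ has no zeroes or poles on $\Theta$. Multiplying $x_0$ by a power of the function $w$ of Lemma~\ref{lem-w}, we may assume that
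$$
\min_\gamma|x_0|>8\max_{\Theta\setminus\gamma}|x_0|.
$$

Choose $F\in\Q[y_1]\subset\Q[u]$, without zeroes on $\Theta$, such that $Fx_0$ is a primitive element of $A[X,Y]$. By Jensen's formula for $F$,
$$
\frac1{2\pi}\int_\gamma\log|Fx_0|\,\d\arg y_1=r\mu-\log s
$$
with $s>0$ algebraic. Take $H$ from Lemma~\ref{lem-log} and put $x_1=Fx_0H(u)$. The factor $H(u)$ is primitive, because $u$ is monic and $H(0)\in2^\Z$. The bounds on $|FH|$ give (b). Since $u$ maps $\gamma$ isomorphically onto $\partial D_0$, we get (c).
\end{proof}

\section{Approximation with controlled height}\label{approx}

In this section we realize a given potential by a function that contributes only multiples of $\log2$ to the measure. The method of taking high powers and rounding coefficients goes back to Fekete and Szeg\H o \cite{FS}, and to Rumely \cite{Ru} for curves. We need in addition exact values on a finite set, and a height bound independent of that set.

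Fix a nonconstant primitive $x\in\Q(E)$. Let $S$ be its set of zeroes and poles, and let $\Sigma=\{|x|=1\}$. Fix a partition of $E(\C)\setminus\Sigma$ into nonempty open sets $\Omega_1,\dots,\Omega_m$, each stable under conjugation. We call $h\in\Q(E)^\times$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $h=1$ on $S$;
\item[(A2)] for each zero or pole $Q$ of $h$, the Galois conjugates of $Q$ all lie in one $\Omega_i$, and $x(Q)$ is a unit at all primes not dividing $2$;
\item[(A3)] $|h|_{\mathfrak v}=1$ at every Gauss place of $x$ over an odd prime.
\end{itemize}
These functions form a group, and we call their rational powers admissible too.

Let $G$ be the Green function of $E(\C)$, with mean zero and $G(z)=\log|z|+O(1)$ near $0$. Consider a nonzero continuous function
\begin{equation}\label{psi}
\psi=c+\sum_jc_j\,G*\nu_j,\qquad c\in\R,\quad c_j\in\Q,\quad\sum_jc_j=0,
\end{equation}
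where the sum is finite. We assume that each $\nu_j$ is a conjugation-invariant probability measure with compact support in one of the sets $\Omega_i\setminus S$, and that $|G*\nu_j|\le C_1$.

\begin{proposition}\label{app}
For every $\varepsilon>0$ and every finite set $\Xi\subset E(\Qb)$ there is an admissible $h\in\cU$ such that
\begin{itemize}
\item[(a)] $\bigl|\log|h|-\psi\bigr|<\varepsilon$ on $\Sigma$\textup;
\item[(b)] $\|h\|\le C_2\bigl(1+\sum_j|c_j|+m\max|\psi|\bigr)$, where $C_2$ depends only on $E$ and $C_1$\textup;
\item[(c)] $h$ has a pole $Q\notin\Xi$ at which $x$ is unramified, and $x(Q')/x(Q)$ is not a root of unity if $Q'\ne Q$ is a point of $\Xi$ or a zero or pole of $h$.
\end{itemize}
\end{proposition}

Let $R=\bigoplus R_d$ be the homogeneous coordinate ring of $\cE$. For a real form $f\in R_d\otimes\R$ and a point with coordinates $(z_0:z_1:z_2)$, put $|f|=|f(z_0,z_1,z_2)|/\max_i|z_i|^d$. Then
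\begin{equation}\label{green}
\log|f|=\sum_{f(Q)=0}G(\,\cdot-Q)+d\,G_0+\text{const},
\end{equation}
where $G_0$ is a fixed continuous function. We call $f$ \emph{good} if $d>0$ and all its zeroes lie in one set $\Omega_i\setminus S$. For a good form we put
$$
\sz(f)=d+\max_{E(\C)}\log^+|f|+\max_{\Sigma\cup S}\log^+|f|^{-1},
$$
so that $\sz(f^N)=N\sz(f)$. We first solve the problem with real coefficients.

\begin{lemma}\label{real}
There are good forms $f_j$ and rational numbers $b_j$, with $\sum b_j\deg f_j=0$, such that $\Psi=\sum b_j\log|f_j|$ vanishes on $S$, $|\Psi-\psi|<\varepsilon$ on $\Sigma$, and
$$
\sum|b_j|\sz(f_j)\ll_{E,C_1}1+\sum|c_j|+m\max|\psi|.
$$
\end{lemma}

\begin{proof}
The points of a divisor $\sum_{j=1}^{3e}((Q_j)+(\bar Q_j))$, where the bar now denotes complex conjugation, add up to a point in the identity component of $E(\R)$. After a real translation of size $O(1/e)$ it is therefore the divisor of a real form. The same holds if we add, without translating it, six times a fixed effective divisor stable under conjugation. This supplies all the forms used below.

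Fix a good form $f_0$ whose degree is so large that real forms of that degree take arbitrary values on $S$, subject only to symmetry under conjugation. Fix also a rational $b_0>0$ with $b_0\sz(f_0)\le1$. We build $\Psi$ from three kinds of terms.

First, for each $\nu_j$ take a good form of large degree $d$ whose zeroes lie near the support of $\nu_j$ and are nearly distributed according to $\nu_j$. Scale it so that the constant in \eqref{green} is zero, and give it the weight $c_j/(3d)$. The sum of these terms is arbitrarily close to $\psi-c$ on $\Sigma\cup S$. Their total weighted size is $O(\sum|c_j|)$.

Second, for each $i$ take a real form of large degree which has all its zeroes in $\Omega_i$ and vanishes on $S\cap\Omega_i$. For a large integer $N$, perturb it to good forms $f_i^\pm$ with
$$
\log|f_i^\pm|=-N\bigl(\max|\psi|\pm\tfrac12\psi\bigr)\quad\text{on }S\cap\Omega_i,
$$
the perturbations tending to zero as $N\to\infty$. Then $N^{-1}\log|f_i^+/f_i^-|$ equals $-\psi$ on $S\cap\Omega_i$ and tends to $0$ on $\Sigma\cup(S\setminus\Omega_i)$. For large $N$ these terms have total weighted size at most $4m\max|\psi|$.

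The sum of $c$ and all the terms so far is arbitrarily close to $\psi$ on $\Sigma$ and to $0$ on $S$. As the third term we take $b_0\log|e^{c/b_0}f_0'/f_0|$, where $f_0'$ is a small perturbation of $f_0$ chosen to cancel the error on $S$ exactly. Its weighted size is $O(1+|c|)$, and $|c|\le\max|\psi|$ because $c$ is the mean of $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{app}}]
The closure $\bar S$ of $S$ in $\cE$ is the spectrum of an order $\mathfrak o$ in a product of number fields. Since $\operatorname{Pic}\mathfrak o$ is finite, Serre's vanishing theorem gives a form $g\in R_{d_0}$, $d_0>0$, which vanishes nowhere on $\bar S$. For large $e$ the map $R_{ed_0}\to\mathfrak o$, $f\mapsto f/g^e$, is onto. By the product formula, the mean of $\log|g|$ over each Galois orbit in $S$ is at most $0$.

Take the forms of Lemma~\ref{real}. Replacing them by powers, we may assume that $b_j=\epsilon_jb$ with $\epsilon_j=\pm1$ and $b>0$, and that $\deg f_j=e_jd_0$ with $e_j$ large. Below, $N$ tends to infinity through even integers.

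Consider the elements of $\mathfrak o[1/2]^\times$ that are positive at the real points of $S$ and that are, on each Galois orbit, a power of $2$ times an algebraic unit. By Dirichlet's theorem, the logarithms of their absolute values form a lattice in the space of conjugation-invariant functions on $S$. Since $\Psi=0$ on $S$, we can choose such elements $\theta_j$ with
$$
\log|\theta_j|=N\log|f_j/g^{e_j}|+o(N)\quad\text{on }S,\qquad\prod_j\theta_j^{\epsilon_j}=1.
$$
Extracting $N$-th roots and interpolating, we find real forms $f_{j,N}\to f_j$ with $(f_{j,N}/g^{e_j})^N=\theta_j$ on $S$.

Let $k_j=\lceil N\sz(f_j)/\log2\rceil$. On each orbit, the exponent of $2$ in $\theta_j$ is the mean of $\log_2|\theta_j|$, which is at least $N\min_S\log_2|f_j|-o(N)$. The exponents of $2$ in $2^{k_j}\theta_j$ therefore tend to infinity, and $2^{k_j}\theta_j\in\mathfrak o$ for large $N$. So there is a form $s_j\in2^{-k_j}R$, of degree $N\deg f_j$, that agrees with $f_{j,N}^N$ on $S$.

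The homogeneous ideal of $\bar S$ is spanned by the monomial multiples of finitely many forms, and these multiples are uniformly bounded on $E(\C)$. Express $f_{j,N}^N-s_j$ in a real basis chosen among them, and round the coefficients to $2^{-k_j}\Z$. This modifies $s_j$, without changing it on $S$, so that
$$
|s_j-f_{j,N}^N|\le e^{-N\sz(f_j)+o(N)}\quad\text{on }E(\C).
$$
In particular $s_j/f_{j,N}^N\to1$ uniformly on $\Sigma$. No zero crosses $\Sigma$ as we move linearly from $f_{j,N}^N$ to $s_j$, so all zeroes of $s_j$ lie in one $\Omega_i$.

The rational function $h_0=\prod s_j^{\epsilon_j}$ satisfies (A1). Over $A$ the forms $s_j$ vanish nowhere on $\bar S$, while $x$, being primitive, is a unit outside $\bar S$. This gives (A2). The centre on $\cE$ of a Gauss place of $x$ over an odd prime cannot be a closed point outside $\bar S$, since there $x$ has algebraic residue. The centre is thus the generic point of the fibre or a point of $\bar S$, and no $s_j$ vanishes there. This gives (A3).

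For large $N$ the element $h=h_0^{b/N}$ satisfies (a). Moreover $h_0$ is a quotient of two integral forms whose degrees and logarithmic maxima are $\ll N\sum\sz(f_j)$, with an absolute constant. Hence $\|h\|\ll_E\sum|b_j|\sz(f_j)$, which is (b).

It remains to arrange (c). Let $s$ be one of the $s_j$. Let $s'$ run through the forms over $A$ that are close to $s$ and agree with it on $S$; then $s/s'$ is admissible. These $s'$ are Zariski dense in the affine space of forms that agree with $s$ on $S$. Since $\deg s$ is large, any two points outside $S$, or a double point, impose independent conditions on this space.

The zeroes of $s'$ have bounded degree over $\Q$, so only finitely many roots of unity $\zeta$ are relevant to (c). A general $s'$ avoids any given finite set and has simple zeroes. It also has no pair of distinct zeroes on any of the finitely many curves $x(Q')=\zeta x(Q)$ in $E\times E$. Multiplying $h$ by a small positive power of such an $s/s'$ gives (c) and preserves (a) and (b).
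\end{proof}

\section{Removing the logarithm}\label{winding}

In this section we finish the proof of Theorem~\ref{th2}. Let $\mu\in\cR$ be positive, and take $x_1,y_1,\varrho,\gamma,r$ from Proposition~\ref{dom}. Put
$$
y_2=y_1/\varrho\in\cU,\qquad v=\log|y_2|.
$$
Fix a closed neighbourhood $\cA$ of $\gamma$, avoiding $t=0$ and the zeroes of $x_1$, that $y_1$ maps isomorphically onto an annulus $|v|\le\delta_0$.

Let $n$ be a large integer and $\kappa=n^{-2}\log2$. All implied constants are independent of $n$. For $1\le j\le4n+1$, the \emph{$j$-th band} is the part of $\cA$ where $|v-j\kappa/2|<\kappa/8$. We begin by making $|x|$ oscillate about $1$.

\begin{lemma}\label{osc}
There is a primitive $x_2\in\cU$ with the following properties\textup:
\begin{itemize}
\item[(a)] $\|x_2\|=O(\log n)$, $M(x_2,y_2)\equiv0$, and $|x_2|<1$ wherever $v=0$.
\item[(b)] In $\cA$, the zeroes and poles of $x_2$ and the set $|x_2|=1$ lie in the bands.
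\item[(c)] Let $\Sigma_j$ be the part of $|x_2|=1$ in the $j$-th band. Then
$$
\frac1{2\pi}\int_{\Sigma_{2i}}\eta(x_2,y_2)\equiv(-1)^{i+1}r\mu,\qquad
\frac1{2\pi}\int_{\Sigma_{2i+1}}\eta(x_2,y_2)\equiv0 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
On $\cA$ we have
$$
\log|x_1|=c+bv+\Re\phi_+(y_1)+\Re\phi_-(1/y_1),\qquad b\in\Z.
$$
Here $\phi_\pm$ are real power series without constant term, convergent slightly beyond the closed discs of radii $\varrho^{\pm1}e^{\delta_0}$. Truncate $e^{-\phi_\pm}$ at order $O(\log n)$ and round the coefficients to $O(\log n)$ binary digits. This gives polynomials $H_\pm$ over $A$, with constant term $1$ and no zeroes in these discs, such that
$$
H_0=2^{c'}y_2^{-b}H_+(y_1)H_-(1/y_1)
$$
satisfies $\bigl|\log|x_1H_0|\bigr|<\kappa/(8n)$ on $\cA$, for a suitable bounded $c'\in\Q$. Clearly $\|H_0\|=O(\log n)$.

Let $U$ be the piecewise linear function with nodes
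$$
U\bigl((i+\tfrac12)\kappa\bigr)=(-1)^{i+1}\kappa/n\qquad(0\le i\le2n),
$$
constant before the first node and after the last. Outside the bands, $|U(v)|\ge\kappa/(4n)$. We can write
$$
U(v)=c''\log2+\sum_i\alpha_i\max\{v,(i+\tfrac12)\kappa\}
$$
with rational coefficients and $|c''|+\sum|\alpha_i|=O(1)$. Take $N$ such that $\varrho^N$ and $e^{N\kappa/2}$ are integral powers of $2$, and put
$$
H_1=2^{c''}\prod_i\bigl(y_2^N-e^{N(i+1/2)\kappa}\bigr)^{\alpha_i/N}.
$$
Then $\|H_1\|=O(1)$. For large $N$, the difference $\log|H_1|-U(v)$ is less than $\kappa/(8n)$ in absolute value on $\cA$ outside the bands.

Put $x_2=x_1H_0H_1$. It is primitive because $y_1$ is monic. On $\cA$ outside the bands, $\log|x_2|$ is finite and has the sign of $U(v)$, which gives (b). In particular $|x_2|<1$ on $\gamma$. As $H_0H_1$ is a function of $y_1$, Proposition~\ref{dom}(b) extends this inequality to all points with $v=0$.

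Now apply Lemma~\ref{jen} to $(x_2,y_2)$. The integral vanishes. So does $M_p$ for odd $p$: the function $x_1$ is integral over $A[y_1]$, and $H_0H_1$ has absolute value $1$ at the Gauss places. At a pole $Q$ of $x_2$, either $y_2(Q)\in\{0,\infty\}$, or one of $y_2(Q)^{\pm1}$ is integral over $A$ with all conjugates in the unit disc. In both cases $\hgt(y_2(Q))\equiv0$. This proves (a).

By Proposition~\ref{dom}(c) and Jensen's formula for $H_0H_1$, we have $\frac1{2\pi}\int_\gamma\eta(x_2,y_2)\equiv r\mu$. The residues \eqref{res} of this form in $\cA$ are rational multiples of $\kappa$. Finally, the cycle $\Sigma_j$ is the boundary of $\{|x_2|<1\}$ within its band. The signs of $U$ at the two edges of the band show that $\Sigma_{2i}$ is homologous in $\cA$ to $(-1)^{i+1}\gamma$, and $\Sigma_{2i+1}$ to zero. This proves (c).
\end{proof}

All the cycles $\Sigma_j$ lie in $|y_2|>1$, so their multiples of $\mu$ cancel in the measure. We now pull back by $[2]$ and change $y$ so as to separate the two signs.

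\begin{lemma}\label{sep}
There are $x,y\in\cU$ such that $|x|=|y|=1$ has no solution,
$$
M(x,y)\equiv2nr\mu,\qquad M(x,y)=O(\log n),
$$
and any positive powers of $x$ and $y$ that lie in $\Q(E)$ generate this field.
\end{lemma}

\begin{proof}
Put $x=x_2\circ[2]$, $y_3=y_2\circ[2]$ and $\Sigma=\{|x|=1\}$, and now write $v=\log|y_3|$. The element $x$ is primitive, because doubling is dominant on the smooth part of each odd fibre of $\cE$.

The preimage of $\cA$ consists of two annuli $\cA_0,\cA_1$, each stable under conjugation and each a double cover of $\cA$. Two of the translations by $E[2]$ preserve them, and the other two exchange them. Let $\sigma$ be the sum of the cycles $\Sigma_{2i}+\Sigma_{2i+1}$ over odd $i<2n$, and let $\sigma_0,\sigma_1$ be its preimages in $\cA_0,\cA_1$. By Lemma~\ref{osc}(c),
\begin{equation}\label{gain}
-\frac1{2\pi}\int_{\sigma_0}\log|y_3|\,\d\arg x=\frac1{2\pi}\int_{\sigma_0}\eta(x,y_3)\equiv2nr\mu .
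\end{equation}

\emph{The potential.} Let $W$ be the piecewise linear function equal to $v$ for $v\le-\frac34\kappa$ and for $v\ge(4n+\frac14)\kappa$, with the intermediate nodes
$$
W\bigl((i+\tfrac14)\kappa\bigr)=(-1)^i\kappa/n\qquad(0\le i\le2n+1).
$$
On the bands numbered $2i$ and $2i+1$ it has sign $(-1)^i$, and $2v-W(v)>0$. Define $\psi=W(v)-v$ on $\cA_0$, $\psi=v-W(v)$ on $\cA_1$, and $\psi=0$ elsewhere. Then $\max|\psi|=O(1/n)$, and the translates of $\psi$ by $E[2]$ add up to zero.

By Lemma~\ref{osc}, neither $v$ nor $v+\psi$ vanishes on $\Sigma$. If $\Sigma^+$ is the part of $\Sigma$ where $v>0$, then the part where $v+\psi>0$ is $\Sigma^+-\sigma_0$.

The Laplacian of $\psi$ is carried by the level curves of $v$ in $\cA_0\cup\cA_1$ at the nodes of $W$. Thus $\psi$ has the form \eqref{psi}, where the $\nu_j$ are the measures $\d\arg y_3/(4\pi)$ on these curves, and the $c_j$ are, up to sign, twice the jumps of $W'$. So $\sum|c_j|=O(1)$. The curves belong to a fixed compact family of smooth curves, so $C_1=O(1)$. They avoid $\Sigma$ and the zeroes and poles of $x$.

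\emph{The partition.} The cycle $\sigma_0-\sigma_1$ is homologous to zero in $E(\C)$. It therefore bounds a $2$-chain, given by a locally constant, conjugation-invariant, integer-valued function $\omega$ on $E(\C)\setminus\Sigma$. Over each band, in either annulus, $\omega$ depends only on the sign of $\log|x|$. Hence it takes $O(n)$ values. Partition $E(\C)\setminus\Sigma$ according to the value of $\omega$ and the sign of $\log|x|$. There are $m=O(n)$ parts, and each $\nu_j$ is supported in one of them.

\emph{The function $y$.} Apply Proposition~\ref{app}, taking for $\Xi$ the zeroes and poles of $y_3$. It gives an admissible $h$ with $\|h\|=O(1)$, however small $\varepsilon$ is. Put
$$
\tilde h=h\Big/\prod_{T\in E[2]}(h\circ\tau_T)^{1/4},\qquad y=y_3\tilde h.
$$
Then $\|y\|=O(1)$, and Lemma~\ref{bound} gives $M(x,y)=O(\log n)$. On the compact set $\Sigma$, the function $\log|y|$ is within $2\varepsilon$ of $v+\psi$. So for small $\varepsilon$ it does not vanish there, and it is positive exactly on $\Sigma^+-\sigma_0$.

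\emph{The measure.} We compare $M(y,x)$ with $M(y_3,x)=4M(x_2,y_2)\equiv0$, term by term in Lemma~\ref{jen}. Since $x$ is invariant under $E[2]$, so is its set of Gauss places. By (A3), the terms $M_p$ agree for odd $p$.

If $Q$ is a zero or pole of $\tilde h$, then by (A2) the number $x(Q)$ is a unit outside $2$, and its conjugates all lie on one side of the unit circle. Hence $\hgt(x(Q))\equiv0$, and the two sums over poles are congruent.

The difference of the two integrals is
$$
\frac1{2\pi}\Bigl(\int_{\Sigma^+}\log|\tilde h|\,\d\arg x-\int_{\sigma_0}\log|\tilde h|\,\d\arg x-\int_{\sigma_0}\log|y_3|\,\d\arg x\Bigr).
$$
The first term vanishes, because $\Sigma^+$ and $x$ are invariant under $E[2]$. For the second, Stokes' theorem, \eqref{res} and (A1) give
$$
\frac1{2\pi}\int_{\sigma_0}\log|\tilde h|\,\d\arg x
=\frac1{4\pi}\int_{\sigma_0-\sigma_1}\eta(h,x)
=-\frac12\sum_Q\omega(Q)\ord_Q(h)\log|x(Q)| .
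$$
By (A2), $\omega$ is constant on each Galois orbit occurring in this sum, and the norm of $x(Q)$ lies in $\pm2^\Z$. So the second term lies in $\Q\log2$. The third term is \eqref{gain}. Hence $M(x,y)\equiv2nr\mu$.

\emph{The function field.} Let $Q$ be the pole of $h$ given by Proposition~\ref{app}(c). Then $y$ has a pole at $Q$ and zeroes at the other points of $Q+E[2]$. It has no further zero or pole at which $x/x(Q)$ is a root of unity. Consider the map from $E$ to the smooth curve whose function field is generated by given positive powers of $x$ and $y$. Its fibre through $Q$ consists of $Q$ alone, and it is unramified at $Q$ because $x$ is. So it has degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
One implication was shown in Section~\ref{regulator}. For the other, take $n$ so large that $M(x,y)<2nr\mu$ in Lemma~\ref{sep}. After replacing $x$ and $y$ by powers, we have $x,y\in\Q(E)$ and
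$$
M(x,y)=r'\mu-s\log2
$$
with positive integers $r'$ and $s$. Let $d=\deg y$, and for a large integer $N$ put
$$
\tilde x=x^{dN}\,\frac{2^{Ns}+y}{2^{Ns}-y}.
$$
Then $\Q(\tilde x,y)=\Q(E)$.

On $|y|=1$ the fraction is close to $1$, so $\log|\tilde x|$ is nonzero there and has the sign of $\log|x|$. The logarithm of the modulus of the fraction integrates to zero over each component of $|y|=1$. The fraction also has absolute value $1$ at every Gauss place of $y$, including those over $2$. Its zeroes and poles avoid those of $x$, and it has $d$ poles, at which $\hgt(y)=Ns\log2$. Lemma~\ref{jen} now gives
$$
M(\tilde x,y)=dN\,M(x,y)+dNs\log2=dNr'\mu .
$$
The irreducible polynomial relating $\tilde x$ and $y$ is the required equation.
\end{proof}

Taking $\mu=|L'(E,0)|$, we obtain Theorem~\ref{th1}.

\section{Conclusion}\label{final}

The proof of Theorem~\ref{th3} works unchanged over any field of characteristic zero. Over $\Q$ it also shortens the expression of $L(E,2)$ through the elliptic dilogarithm $D_E$. By Bloch \cite{Bl}, the map $\{f,g\}\mapsto D_E((f)\diamond(g))$ factors through $\cK$, where $(f)\diamond(g)=(f)\overline{(g)}$ in the notation of Section~\ref{isogenies}. Hence, for every $E/\Q$, the sum of diamond products that enters \cite{GL} can be replaced by a single one:
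$$
L(E,2)\in\Q^\times\pi\,D_E\bigl((x)\diamond(y)\bigr)\quad\text{for some }x,y\in\Q(E)^\times .
$$

For the curves $E_k:P_k=0$, Theorem~\ref{th1} provides a second equation that satisfies \eqref{boyd}. Passing to $P_k$ itself requires comparing the regulator of its symbol with that of Beilinson's element, and our method does not address this.

Our equations have large degree and are not tempered, and we have not estimated $r$. It would be interesting to know which elliptic curves over $\Q$ possess a tempered equation, and how small the degree in Theorem~\ref{th1} can be in terms of the conductor.

\end{document}
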